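\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Zz}{\mathbb Z}
\newcommand{\Pp}{\mathbb P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cY}{\mathcal Y}
\DeclareMathOperator{\obs}{Obs}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sq}{Sq}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title[Endo-trivial modules and Borel-Smith functions]{A direct route from Borel-Smith functions to endo-trivial modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $P$ be a finite $p$-group which is not cyclic, quaternion or semi-dihedral. We give a direct proof of Co\c skun's split exact sequence
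\[
0\longrightarrow\Zz\longrightarrow T(P)\longrightarrow\obs(C_b(P))\longrightarrow 0,
\]
which relates endo-trivial modules to the gluing problem for Borel-Smith functions. The proof uses no theory of biset functors or of the Dade group, and neither of the two classification theorems of Carlson and Th\'evenaz. For these groups, both theorems are reproved on the way, by short arguments with one sequence of modules attached to a central subgroup of order $p$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $k$ be a field of characteristic $p$ and $P$ a finite $p$-group. A finitely generated $kP$-module $M$ is \emph{endo-trivial} if $M^*\otimes M$ is the sum of $k$ and a free module. Modulo free summands, these modules form a group $T(P)$. Dade \cite{Dade} computed it for abelian groups, and Alperin \cite{Alp} found a subgroup of finite index generated by relative syzygies. Carlson and Th\'evenaz settled the general case in a series of papers. In \cite{CT00,CT05} they showed that, unless $P$ is cyclic, quaternion or semi-dihedral, $T(P)$ is detected on elementary abelian subgroups and so has no torsion. In \cite{CT04} they showed that Alperin's modules generate it. Carlson \cite{Ca06} gave a cohomological construction of the generators.

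Co\c skun \cite{Cos} connected $T(P)$ with the group $\obs(C_b(P))$ of obstructions to gluing Borel-Smith functions. Under the same hypothesis on $P$, he obtained a split exact sequence
\[
0\longrightarrow\Zz\longrightarrow T(P)\longrightarrow\obs(C_b(P))\longrightarrow 0. \tag{$*$}
\]
His proof rests on the exact sequences of Bouc and Yal\c c\i n \cite{BY}, on Bouc's work on the structure of the Dade group \cite{Bouc}, and on the sixty-page paper \cite{CT05}. The obstruction group was later recomputed by Co\c skun and Yal\c c\i n \cite{CY}. One can also deduce $(*)$ by comparing that computation with \cite{CT04} and \cite{CT05}.

Our purpose is to prove $(*)$ without any of these results. We define a lattice $\Lambda$ of integer-valued functions on the elementary abelian subgroups of rank $2$, and show that
\[
\obs(C_b(P))\cong\Lambda/\Zz\qquad\text{and}\qquad T(P)\cong\Lambda .
\]
The first isomorphism, in Section \ref{sec:glue}, is a calculation with the Borel-Smith conditions. The second sends a module to its \emph{type}, which records its restrictions to these subgroups. Section \ref{sec:central} sets up our one tool, a sequence $L_0\to L_1\to\cdots$ of modules for the quotient by a central subgroup of order $p$. Section \ref{sec:types} shows that the types are exactly the elements of $\Lambda$, and Section \ref{sec:detect} that a module is determined by its type. A reader who accepts \cite{CT05}, as \cite{Cos} does, may omit Section \ref{sec:detect}. The sequence $(*)$ is Theorem \ref{thm:main}.

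Several ideas come from earlier work. The functions used in Section \ref{sec:glue} are those of \cite{Cos}, and the group theory there is known from \cite{CT04,BT}. Constructing modules from spaces with spherical fixed sets is in the spirit of Yal\c c\i n \cite{Yal}. The module $L_0$ and its support are due to Carlson and Th\'evenaz, and Lemmas \ref{lem:tensor} and \ref{lem:split} are versions of their tools. So is the plan of Section \ref{sec:detect}: move a counterexample by automorphisms, take a tensor product, and exceed an upper bound.

The main saving lies in that bound. In \cite{CT05} it comes from a quantitative form of Serre's theorem and from estimates for the cohomology of extraspecial groups. Here $L_0$ is, up to shift, a direct summand of a module built from a known number of syzygies of $k$, so only the cohomology of an elementary abelian group enters. The same sequence gives the congruences between types, which take the place of \cite{CT04}.

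\section{Gluing Borel-Smith functions}\label{sec:glue}

From now on $P$ is not cyclic, (generalized) quaternion or semi-dihedral. A \emph{plane} is a subgroup isomorphic to $C_p\times C_p$. It is \emph{isolated} if it is a maximal elementary abelian subgroup. By \cite[Theorem 5.4.10]{Gor}, either $P$ has a normal plane $U$, or $P$ is dihedral of order at least $16$, in which case we let $U$ be any plane. Fix a subgroup $Z<U$ of order $p$ which is central in $P$. Let $\cE$ be a set of representatives for the conjugacy classes of isolated planes not conjugate to $U$.

\begin{lem}\label{lem:group}
\textup{(a)} Suppose that a function on planes is constant on the planes of each elementary abelian subgroup of rank $3$. Then it takes the same value at $U$ and at all non-isolated planes.

\textup{(b)} Let $E\in\cE$. Then $E=Z\times A$ for some $A=A_E$, and $E$ is the only plane containing $A$. The $p$ complements of $Z$ in $E$ are conjugate in $P$, and so are those in $U$. Moreover $N_P(A)=A\times R$, where $R$ is cyclic or quaternion, contains $Z$ and centralizes $U$.
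\end{lem}

\begin{proof}
In a dihedral group every plane is self-centralizing with normalizer $D_8$, and we take $R=Z$. So let $U$ be normal. Then $C_P(U)$ has index at most $p$.

(a) Any two planes in an elementary abelian group are joined by a chain of planes in which neighbours generate a group of rank at most $3$. If $F$ is elementary abelian of rank $3$, then $C_F(U)$ contains a plane $E'$, and $E'U$ is elementary abelian.

(b) By maximality, $E$ contains $Z$ and does not centralize $U$. So $EU$ is non-abelian of order $p^3$, and the complements are conjugate in $EU$. All elements of order $p$ in $N_P(A)=C_P(E)$ lie in $E$. The group $R=C_P(EU)$ is a complement to $A$ in $C_P(E)$, and its only subgroup of order $p$ is $Z$.
\end{proof}

Put $n_E=1$ if $|R|=2$, $n_E=2$ if $R$ is cyclic of order at least $3$, and $n_E=4$ if $R$ is quaternion. Let $\chi_E$ be the characteristic function of the conjugacy class of $E$. We define $\Lambda$ to be the group of functions on planes with basis
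\[
1,\qquad p\,n_E\,\chi_E\quad(E\in\cE).
\]
Thus a conjugation invariant function $t$ lies in $\Lambda$ if and only if it satisfies the hypothesis of Lemma \ref{lem:group}(a) and $t(E)\equiv t(U)\pmod{pn_E}$ for all $E\in\cE$.

A \emph{Borel-Smith function} is a conjugation invariant function $f$ from the subgroups of $P$ to $\Zz$ which satisfies the following for every section $T/S$; see \cite{BY}.
\begin{enumerate}
\item[(B1)] If $T/S$ is $C_p$ with $p$ odd, $C_4$, or $Q_8$, and $X/S$ is its subgroup of order $p$, then $f(S)-f(X)$ is divisible by $2$, $2$, or $4$ respectively.
\item[(B2)] If $T/S\cong C_p\times C_p$, then $f(S)-f(T)=\sum_{S<X<T}(f(X)-f(T))$.
\end{enumerate}
These functions form the group $C_b(P)$. A \emph{gluing datum} is a conjugation invariant family of elements $f_Q\in C_b(N_P(Q)/Q)$, for $1<Q\le P$, which is compatible with deflation and restriction. Compatibility means that $f_Q(K/Q)=f_K(K/K)$ whenever $Q\trianglelefteq K$. So a gluing datum is just a conjugation invariant function $f(Q)=f_Q(Q/Q)$ on non-trivial subgroups satisfying (B1) and (B2) for $S\ne1$. The group $\obs(C_b(P))$ consists of the gluing data modulo those which extend to Borel-Smith functions. For a gluing datum $f$ and a plane $E$, put
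\[
t_f(E)=\sum_{1<X<E}f(X)-pf(E).
\]
This is the value of $f(1)$ demanded by (B2) for the section $E/1$.

\begin{pro}\label{pro:obs}
The map $f\mapsto t_f$ induces an isomorphism $\obs(C_b(P))\cong\Lambda/\Zz$, where $\Zz$ denotes the constant functions.
\end{pro}

\begin{proof}
We first show that $t_f\in\Lambda$. Let $F$ be elementary abelian of rank $3$, and subtract a constant so that $f(F)=0$. For $X<F$ of order $p$, (B2) gives $f(X)=\sum_{X<H<F}f(H)$. Hence, for every plane $E<F$, the number $t_f(E)$ is the sum of $f$ over all planes of $F$. Next let $E=Z\times A\in\cE$ and $U=Z\times B$. Then
\[
t_f(E)-t_f(U)=p\,(f(A)-f(E))-p\,(f(B)-f(U)).
\]
Both brackets are divisible by $n_E$, by (B1) applied inside $AR/A\cong R\cong BR/B$.

Constant functions are gluing data. So is the function $f_E$ which equals $n_E$ on the conjugates of $A_E$ and $0$ elsewhere, because $N_P(A_E)/A_E\cong R$. Since $t_1=1$ and $t_{f_E}=pn_E\chi_E$, the map is onto $\Lambda$.

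If $f$ extends, then $t_f$ is constant. Conversely, let $t_f$ be constant and let $f(1)$ be its value. We must check (B1) for a subgroup $H$ isomorphic to $C_p$ ($p$ odd), $C_4$ or $Q_8$. Let $X\le H$ have order $p$. Put $E=XZ$ if $X\neq Z$, and $E=U$ otherwise. Then
\[
f(1)-f(X)=\sum_A\,(f(A)-f(E)),
\]
where $A$ runs over the complements of $X$ in $E$. If $H$ centralizes $E$, then $HE/A\cong H$, and each term has the required divisibility. Otherwise $p=2$, $E=U$, and the two complements are conjugate, so the sum is $2(f(A)-f(U))$. This settles $H\cong C_4$. If $H\cong Q_8$, then $U$ is normal and $C_H(U)\cong C_4$, so $f(A)-f(U)$ is even.
\end{proof}

\section{Modules over a central extension}\label{sec:central}

Extension of scalars is injective on $T(P)$, and the generators constructed in Section \ref{sec:types} are defined over $\mathbb F_p$. We may therefore assume that $k$ is algebraically closed. Modules are finitely generated, and we write $\simeq$ for isomorphism in the stable category. A module is \emph{trivial on} a subgroup $H$ if its restriction to $H$ is the sum of $k$ and a free module. We use the following classical theorems on a $p$-group $G$.
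\begin{itemize}
\item (Dade \cite{Dade}) If $G$ is elementary abelian of rank at least $2$, then $T(G)$ is infinite cyclic, generated by $\Omega k$.
\item (Chouinard \cite{Cho}) A $kG$-module is free if it is free over every elementary abelian subgroup.
\item (Quillen \cite{Qu1}) A class in $H^*(G,k)$ is nilpotent if it vanishes on every elementary abelian subgroup.
\end{itemize}

Let $V$ be elementary abelian of rank $N$. Modulo nilpotents, $H^*(V,k)$ is the coordinate ring of the projective space $\Pp(V)$ of lines in $V\otimes k$. The \emph{support} $\supp X\subseteq\Pp(V)$ of a $kV$-module $X$ is the zero set of the annihilator of $H^*(V,X)$. We need its standard properties \cite[Chapter 5]{Ben}.
\begin{itemize}
\item $X$ is free if and only if its support is empty. The support of its restriction to $W\le V$ is $\Pp(W)\cap\supp X$.
\item Supports are unchanged by $\Omega$ and by duality, and tensor product intersects them. In a triangle, each support lies in the union of the other two.
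\item A partition of $\supp X$ into closed sets comes from a direct sum decomposition of $X$. Tate $\Ext$ groups vanish between modules with disjoint supports.
\item A homogeneous class with no zero on $\supp X$ acts on $X$ as a stable isomorphism.
\end{itemize}

In this section $G$ is any $p$-group and $Z=\langle z\rangle$ is any central subgroup of order $p$. Put $V=G/Z$ and $\tau=z-1$. For a $kG$-module $M$, consider the $kV$-module
\[
L(M)=\tau^{p-1}M .
\]
Since $L(kG)\cong kV$, this defines a functor between stable categories.

\begin{lem}\label{lem:free}
Let $M$ be trivial on $Z$ and let $Z\le H\le G$. Then $M$ is trivial on $H$ if and only if $L(M)$ is free over $H/Z$.
\end{lem}

\begin{proof}
The number of free summands of a module for a $p$-group is the rank of the norm element on it. So this number is the same for $M$ over $H$ as for $L(M)$ over $H/Z$. Also $\dim M=1+p\dim L(M)$.
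\end{proof}

For the rest of the section $V$ is elementary abelian, and we put $\Sigma(M)=\supp L(M)$.

\begin{lem}\label{lem:tensor}
If $M$ and $M'$ are trivial on $Z$, then $\Sigma(M\otimes M')$ and $\Sigma(M')$ agree outside $\Sigma(M)$.
\end{lem}

\begin{proof}
Let $K_i$ be the kernel of $\tau^i$ on $M$, and filter $L(M\otimes M')$ by the submodules $D_i=L(K_i\otimes M')$. Here $D_1=M^Z\otimes L(M')$ has factors $L(M)\otimes L(M')$ and $L(M')$. For $2\le i\le p$ we have $K_i/K_{i-1}\cong L(M)$, and there are natural surjections
\[
L(M)\otimes (M'/\tau M')\longrightarrow D_i/D_{i-1}\longrightarrow L(M)\otimes L(M'),
\]
the first induced by $\tau^{p-1}$. Counting free $kZ$-summands gives
\[
\dim D_i=\dim K_i\cdot\dim L(M')+\dim L(K_i),
\]
and $L(K_i)=0$ for $i<p$. So the second map is bijective for $i<p$, and the first is bijective for $i=p$. Thus one factor of $L(M\otimes M')$ is $L(M')$, and all the others are supported in $\Sigma(M)$.
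\end{proof}

Now put $L_i=L_i(M)=\Omega^iL(\Omega^{-i}M)$, where the inner syzygy is taken over $G$ and the outer one over $V$.

\begin{lem}\label{lem:tower}
There are natural maps $L_i\to L_{i+1}$ with cones $\Omega^i\hat H^i(Z,M)$. If $\zeta\in H^d(V,k)$, with $d\ge2$, inflates to zero on $G$, then $\zeta$ annihilates the composite $L_0\to L_{d-1}$.
\end{lem}

\begin{proof}
Let $I$ be a complete free resolution with $M=\ker(I^0\to I^1)$. Then $J=I^Z=\tau^{p-1}I$ is a complex of free $kV$-modules with cohomology $\hat H^*(Z,M)$. Its boundaries are $B^i=L(\Omega^{-i}M)$, and its cycles satisfy $C^i\simeq\Omega B^{i+1}$. The inclusions $B^i\subseteq C^i$ give the required maps.

Extend the inclusion of $C^0=M^Z$ in $J^0$ to a chain map from an injective $kV$-resolution of $C^0$ to $J^{\ge0}$. It induces a map $\theta\colon\Omega^{-d}C^0\to B^d$ which, up to shift and sign, is the composite $L_1\to L_d$. The cocycle $\theta\zeta\colon M^Z\to B^d\subseteq I^d$ represents the product, in $\Ext^d_{kG}(M^Z,M)$, of the inclusion of $M^Z$ with the inflation of $\zeta$. This product is zero, so $\theta\zeta$ factors through $I^{d-1}$. As $Z$ acts trivially on $M^Z$, it factors through the free module $J^{d-1}$. Thus $\zeta$ annihilates $L_1\to L_d$. Now replace $M$ by $\Omega M$.
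\end{proof}

Let $\cY\subseteq\Pp(V)$ be the union of the subspaces $\Pp(E/Z)$, for $E\ge Z$ elementary abelian. \emph{For each $x\notin\cY$, some homogeneous class $\zeta$ with $\zeta(x)\neq0$ inflates to zero.} Indeed, for each $E$ choose a linear form vanishing on $E/Z$ but not at $x$. By Quillen's theorem, a power of their product will do.

\begin{lem}\label{lem:period}
Suppose that $e\in H^{D}(G,k)$, with $D>0$ even, restricts non-trivially to $Z$. Then there are maps $\Omega^DL_i\to L_{i+D}$, commuting up to sign with those of Lemma \ref{lem:tower}, whose cones are supported in $\cY$. In particular $\Sigma(\Omega^{-D}k)\subseteq\cY$.
\end{lem}

\begin{proof}
The cocycle $e$ gives a sequence $0\to F\to\Omega^Dk\to k\to0$ which splits over $Z$, with $F$ free over $Z$. So $L$ is exact on its tensor product with any module. Hence $e$ induces maps $\Omega^DL_i(M)=L_{i+D}(\Omega^DM)\to L_{i+D}(M)$, and each cone is a shift of $L(F')$ for some $Z$-free module $F'$. Now $H^*(V,L(F'))=H^*(G,F')$ is annihilated by the kernel of inflation, so $\Sigma(F')\subseteq\cY$. The last claim follows since $L(k)=0$.
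\end{proof}

For example, $e$ can be the mod $p$ Euler class of a real representation of dimension $D$ on whose unit sphere $Z$ acts freely.

\section{Types of endo-trivial modules}\label{sec:types}

We return to $P$ and the notation of Section \ref{sec:glue}. The \emph{type} of $M\in T(P)$ is the function $t_M$ on planes defined by $M|_E\simeq\Omega^{t_M(E)}k$. It is additive in $M$.

\begin{pro}\label{pro:types}
The image of $M\mapsto t_M$ is $\Lambda$.
\end{pro}

\begin{proof}
\emph{Every element of $\Lambda$ is a type.} The type of $\Omega k$ is $1$. Let $E=Z\times A\in\cE$. The group $R$ has a real representation $W$ of dimension $n_E$ such that $R$ acts freely on the unit sphere $S(W)$. Let $A$ act trivially on $W$, and put
\[
X=P\times_{A\times R}S(W).
\]
Consider the augmented cellular chain complex of $X$ over $k$, shifted so that its last term $k$ lies in degree $0$. The stable category is the bounded derived category modulo perfect complexes \cite{Ric}. So this complex is stably isomorphic to a module $M_E$, and free cells may be discarded when computing its restrictions.

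The point stabilizers of $X$ are the conjugates of $A$. So an elementary abelian subgroup which lies in no conjugate of $E$ acts freely on $X$, and $M_E$ is trivial on it. The non-free part of $X$ as an $E$-space is a disjoint union of $p$ spheres of dimension $n_E-1$, one fixed by each complement of $Z$. This is also the non-free part of their join, which is a sphere of dimension $pn_E-1$. Hence $M_E|_E\simeq\Omega^{-pn_E}k$. By Chouinard's theorem, the evaluation map $M_E^*\otimes M_E\to k$ is a stable isomorphism. So $M_E$ is endo-trivial, of type $-pn_E\chi_E$.

\emph{Every type lies in $\Lambda$.} The function $t_M$ is conjugation invariant, and it satisfies the hypothesis of Lemma \ref{lem:group}(a) by Dade's theorem. It remains to show that $t_M(E)\equiv t_M(U)\pmod{pn_E}$ for $E\in\cE$. If $n_E=1$, then $p=2$, and this holds because $\dim M\equiv(-1)^{t_M(E')}\pmod4$ for every plane $E'$.

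Otherwise $U$ is normal. Choose $R_0\le R$ to be $Z$ if $p$ is odd, and to be $C_4$ or $Q_8$ according as $n_E=2$ or $4$ if $p=2$. Then $G=EUR_0$ is, respectively, extraspecial of order $p^3$ and exponent $p$, or $D_8*C_4$, or $D_8*Q_8$. These groups have rank $2$, so $\cY$ is finite, and $V=G/Z$ has rank $2$, $3$ or $4$. We restrict $M$ to $G$.

Let $\omega\in H^2(V,\mathbb F_p)$ be the extension class. Put $\mathfrak a=(\omega)$ if $n_E=2$, and $\mathfrak a=(\omega,\Sq^1\omega)$ if $n_E=4$. The zero set of $\mathfrak a$ in $\Pp(V)$ contains an irreducible curve $\mathcal C$; for odd $p$ this is because $\omega$ is nilpotent. The curve has two properties.

First, $\mathcal C\subseteq\Sigma(\Omega^{-n_E}k)$. Indeed, $L_{n_E}(k)$ is stably isomorphic to the truncation of $J^{\ge0}$ which keeps the cohomology in degrees below $n_E$. In large degrees, its cohomology is therefore computed by the lowest $n_E$ rows of the Lyndon-Hochschild-Serre spectral sequence of $G\to V$. The limit of the bottom row is $H^*(V,k)/\mathfrak a$. (For $n_E=4$, note that $d_2$ is injective on the odd rows.)

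Second, $\mathcal C$ contains the points $E/Z$ and $U/Z$. Indeed, it meets the hyperplane $\Pp(ER_0/Z)$. As $ER_0=A\times R_0$, the ideal $\mathfrak a$ restricts there to the corresponding ideal for $R_0$. This ideal has no zero in $\Pp(R_0/Z)$: that space is empty for odd $p$, and the ideal is $(x^2)$ for $C_4$ and $(x^2+xy+y^2,\,x^2y+xy^2)$ for $Q_8$. So the intersection is the point $E/Z$. The same argument applies to $U$.

By Lemma \ref{lem:free}, the closed sets $\Sigma(\Omega^{-t_M(E)}M)$ and $\Sigma(\Omega^{-t_M(U)}M)$ miss $E/Z$ and $U/Z$ respectively. So there is a point $y\in\mathcal C$ outside both of them and outside $\cY$. By Lemma \ref{lem:tensor}, the classes $M'\in T(G)$ which are trivial on $Z$ and have $y\notin\Sigma(M')$ form a subgroup $T_y$. It contains $\Omega^{t_M(E)-t_M(U)}k$. It also contains $\Omega^{-pn_E}k$, by Lemma \ref{lem:period} applied to the Euler class of $\operatorname{Ind}_{A\times R_0}^GW$. It does not contain $\Omega^{-n_E}k$ nor, when $p$ is odd, any odd syzygy of $k$. So $\Omega k$ has order exactly $pn_E$ modulo $T_y$, and the congruence follows.
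\end{proof}

\section{Detection on planes}\label{sec:detect}

We begin with two results in the setting of Section \ref{sec:central}, with $V=G/Z$ elementary abelian of rank $N$.

\begin{lem}\label{lem:split}
Let $M$ be trivial on $Z$ with $\Sigma(M)$ finite, and let $x\in\Sigma(M)$. Then there is a module $M'$, trivial on $Z$, with $\Sigma(M')=\{x\}$.
\end{lem}

\begin{proof}
Write $L(M)=L'\oplus L''$ with $\supp L'=\{x\}$ and $x\notin\supp L''$. For $1\le i<p$, the module $F_i=\tau^{p-i}M$ is free over $k[\tau]/(\tau^i)$. So for $i<p-1$, the restriction map $\End_{kZ}(F_{i+1})\to\End_{kZ}(F_i)$ is onto, with square-zero kernel $\End_k(L(M))$. Suppose that the projection onto $L'$ has been extended to a $G$-invariant idempotent on $F_i$. Its idempotent lifts to $F_{i+1}$ form a torsor under $\Hom_k(L',L'')\oplus\Hom_k(L'',L')$. This $kV$-module is free, so one of the lifts is invariant.

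By induction, $\tau M=F'\oplus F''$ as $kG$-modules, with $L'\subseteq F'$ and $L''\subseteq F''$. Lifting bases of $F'$ and $F''$ along $\tau$, we write $M=k\oplus\tilde F'\oplus\tilde F''$ over $Z$, with $\tilde F'$ and $\tilde F''$ free, $\tau\tilde F'=F'$ and $\tau\tilde F''=F''$. The $kG$-module $M'=\{u\in M:\tau u\in F'\}/L''$ restricts to $k\oplus\tilde F'$ on $Z$, and $L(M')\cong L'$.
\end{proof}

\begin{pro}\label{pro:bound}
Let $M$ be trivial on $Z$, with $\Sigma=\Sigma(M)$ finite and non-empty.

\textup{(a)} Suppose that $\zeta\in H^d(V,k)$ inflates to zero and has no zero on $\Sigma$. If $d=2$, then $N=1$. If $d=3$ and $p=2$, then $N\le2$. If $d=2r+1$, then $|\Sigma|\le2\binom{r+N-1}{N}$.

\textup{(b)} Suppose that $\Sigma\cap\cY=\emptyset$, that $G$ has a plane $E>Z$, and that some class in $H^{2r}(G,k)$, $r>0$, restricts non-trivially to $Z$. Then $|\Sigma|<\binom{r+N-1}{N}$.
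\end{pro}

\begin{proof}
Let $Y_s$ be the cone of $L_0\to L_s$. By Lemma \ref{lem:tower} it is built from $k,\Omega k,\dots,\Omega^{s-1}k$, each used once. Hence, by Tate duality,
\begin{equation}\label{eq:window}
\dim\hat H^{r-1}(V,Y_{2r})\le\sum_{i=-r}^{r-1}\dim\hat H^i(V,k)=2\binom{r+N-1}{N}.
\end{equation}
Recall that $\hat H^j(V,X)$ is the socle of the projective-free part of $\Omega^{-j}X$. In particular, a non-projective module has non-zero Tate cohomology in every degree.

(a) The class $\zeta$ is invertible on $L_0$ and annihilates $L_0\to L_{d-1}$, so this map is zero. Hence $\Omega^{-1}L_0$ is a stable direct summand of $Y_{d-1}$. It is a sum of $|\Sigma|$ non-projective modules, so \eqref{eq:window} gives the last claim. If $d=2$, it is a summand of $Y_1=k$, and so $\Sigma=\Pp(V)$. If $d=3$ and $p=2$, then $Y_2$ is the cone of a quadratic form $\eta$. In large degrees $H^*(V,Y_2)$ is then $H^*(V,k)/(\eta)$, or a free module if $\eta=0$. Its associated primes have height at most $1$, whereas a point of $\Sigma$ gives one of height $N-1$.

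(b) By Lemma \ref{lem:period}, the modules $L_{2ri}$ and $Y_{2r}$ are supported in $\Sigma\cup\cY$. Fix $x\in\Sigma$, and let $X_i$ be the summand of $L_{2ri}$ supported at $x$. By the same lemma, each map $X_i\to X_{i+1}$ is isomorphic to $\Omega^{2ri}$ of the map $X_0\to X_1$, and $X_1\simeq\Omega^{2r}X_0$. Since $x\notin\cY$, Lemma \ref{lem:tower} shows that $X_0\to X_i$ is zero for large $i$. So $X_0\to X_1$ is not a stable isomorphism.

Its cone is therefore a non-projective summand of $Y_{2r}$ whose dimension is divisible by $|V|$. Such a module has Tate cohomology of dimension at least $2$ in each degree, because a projective-free module with simple socle is a proper non-zero submodule of $kV$. Finally, by Lemma \ref{lem:free}, $M$ is trivial on $E$. So $\Omega^{-2r}M$ is not, and $Y_{2r}$ has a further non-projective summand, whose support contains $E/Z$. Thus the left side of \eqref{eq:window} exceeds $2|\Sigma|$.
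\end{proof}

The following is the detection theorem of Carlson and Th\'evenaz \cite[Theorem 1.2]{CT05}.

\begin{thm}\label{thm:detect}
If $M\in T(P)$ has type $0$, then $M\simeq k$.
\end{thm}

\begin{proof}
We have $\dim M\equiv1\pmod{p^2}$, and an endo-trivial module has only one non-projective indecomposable summand. So $M$ is trivial on cyclic subgroups of order at most $p^2$. By Dade's theorem it is trivial on all elementary abelian subgroups. Suppose that $M\not\simeq k$, and let $G\le P$ be any minimal subgroup on which $M$ is not trivial.

\emph{Step 1: the structure of $G$.} Let $Z$ now be any central subgroup of order $p$ of $G$. By Lemma \ref{lem:free}, $L(M)$ is free over all proper subgroups of $V=G/Z$, but not over $V$. By Chouinard's theorem $V$ is elementary abelian, of rank $N\geq2$. So $Z=\Phi(G)$, and the centre of $G$ is cyclic. The non-empty set $\Sigma(M)$ misses every $\mathbb F_p$-rational hyperplane. Hence it is finite and disjoint from $\cY$. Choose $x\in\Sigma(M)$, and use Lemma \ref{lem:split} to find $M'$ with $\Sigma(M')=\{x\}$.

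Suppose that $p$ is odd and $G$ has exponent $p^2$. Modulo nilpotents, the extension class is then the non-zero rational linear form $g\mapsto g^p$, which does not vanish at $x$. This contradicts Proposition \ref{pro:bound}(a) for $M'$ with $d=2$.

Let $b$ be the commutator form on $V$. For odd $p$, we now know that $G$ has exponent $p$, so $b$ is symplectic and $N=2n$. For $p=2$, squaring gives a non-degenerate quadratic form $q_0$ with polar form $b$, and $N=2n$ or $2n+1$. Let $\Gamma$ be the isometry group of $b$, or of $q_0$ if $p=2$. It fixes the extension class, so its elements lift to automorphisms of $G$. Put $m=p^n$.

\emph{Step 2: a large support.} Let $\varphi$ be the Frobenius map of $V\otimes k$, and put $q_j(v)=b(v,\varphi^jv)$ for $j\ge1$. For odd $p$ put $q_0=0$. Let $v$ span the line $x$. The vectors $v,\varphi v,\dots,\varphi^{N-1}v$ form a basis, because their span is rational. Let $j$ be minimal with $q_j(v)\ne0$. Then $j\le n$, since otherwise $v,\dots,\varphi^nv$ would span a totally singular subspace of dimension $n+1$.

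If $\gamma\in\Gamma$ and $\gamma v=\lambda v$, then $\gamma\varphi^iv=\lambda^{p^i}\varphi^iv$. So $\lambda$ determines $\gamma$, and $\lambda^{p^j+1}=1$. Hence the orbit $\Sigma=\Gamma x$ satisfies
\[
|\Sigma|\ge|\Gamma|/(m+1).
\]
Take one twist of $M'$ by an automorphism for each point of $\Sigma$. By Lemma \ref{lem:tensor}, their tensor product $M''$ has $\Sigma(M'')=\Sigma$. We apply Proposition \ref{pro:bound} to $M''$.

\emph{Step 3: $p$ is odd.} A faithful irreducible complex representation of $G$ has dimension $m$. Its Euler class allows us to use part (b) with $r=m$. Since $m\ge3$,
\[
|\Sigma|<\prod_{i=1}^{2n}\frac{m+i-1}{i}\le m\Bigl(\frac{m+1}2\Bigr)^{2n-1}\le m^{2n-1}(m-1)\Bigl(\frac49\Bigr)^{n-1}.
\]
This contradicts
\[
|\Sigma|\ge\frac{|\mathrm{Sp}_{2n}(p)|}{m+1}=m^n(m-1)\prod_{i=1}^{n-1}(p^{2i}-1)\ge m^{2n-1}(m-1)\Bigl(\frac89\Bigr)^{n-1}.
\]

\emph{Step 4: $p=2$.} The form $q_0$ is the extension class, and $q_{i+1}=\Sq^{2^i}q_i$, as in \cite{Qu2}. So $q_j$ inflates to zero. It has degree $2^j+1$ and, being $\Gamma$-invariant, has no zero on $\Sigma$. Part (a) excludes $j=0$.

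Suppose that $j\ge2$, so that $m\ge4$ and $N\ge4$. The order of $\Gamma$ is
\[
2m^{n-1}(m\pm1)\prod_{i=1}^{n-1}(4^i-1)\quad(N=2n),\qquad m^n\prod_{i=1}^n(4^i-1)\quad(N=2n+1).
\]
As $\prod_i(1-4^{-i})>2/3$, it is at least $m^{N-1}$ in both cases. Part (a), with $r=2^{j-1}\le m/2$, gives
\[
\frac{m^{N-1}}{m+1}\le2\prod_{i=1}^N\frac{m/2+i-1}{i}\le2\prod_{i=1}^N\frac{m(i+1)}{4i}=2(N+1)\Bigl(\frac m4\Bigr)^N.
\]
Since $2m(m+1)\le\frac52m^2\le\frac52\,2^N$, this yields $2^N\le\frac52(N+1)$, which is false for $N\ge4$.

So $j=1$, and part (a) gives $N=2$. Then $q_0$ vanishes at an irrational point of the projective line, which means that $G\cong Q_8$.

\emph{Step 5: $G\cong Q_8$.} We have shown that every minimal subgroup on which $M$ is not trivial is isomorphic to $Q_8$. In particular $P$ is not dihedral, and $U$ is normal. The group $G$ normalizes a plane $E>Z$: take $U$ if $Z<U$, and otherwise the product of $Z$ with a central subgroup of $P$ of order $2$ contained in $U$. Then $G'=GE$ has order $16$, and $G'/Z$ is elementary abelian of rank $3$.

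A cyclic subgroup of order $4$ of $G$ centralizes $E$. So $G'$ has a subgroup $C_4\times C_2$ containing $Z$, on which $M$ must be trivial. Hence $\Sigma(M)$, now taken for $G'$, misses a line in the projective plane and is finite. It contains the point $x$, where the cubic $q_1$ of $G'$ does not vanish. Lemma \ref{lem:split} and Proposition \ref{pro:bound}(a), with $d=3$ and $N=3$, give the final contradiction.
\end{proof}

\section{The Main Result}\label{sec:main}

\begin{thm}[Co\c skun \cite{Cos}]\label{thm:main}
Let $p$ be any prime, and let $P$ be a finite $p$-group which is not cyclic, quaternion or semi-dihedral. There is a split exact sequence of abelian groups
\[
0\longrightarrow\Zz\longrightarrow T(P)\overset{\delta}{\longrightarrow}\obs(C_b(P))\longrightarrow0 .
\]
The first map sends $1$ to $\Omega k$, and $\delta(M)$ is the class of any gluing datum $f$ with $t_f=-t_M$.
\end{thm}

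\begin{proof}
By Proposition \ref{pro:types} and Theorem \ref{thm:detect}, the type is an isomorphism $T(P)\cong\Lambda$, which takes $\Omega k$ to $1$. By Proposition \ref{pro:obs}, the sequence becomes, up to sign, $0\to\Zz\to\Lambda\to\Lambda/\Zz\to0$. The map $M\mapsto t_M(U)$ is a retraction onto $\Zz$, and $[f_E]\mapsto M_E$ is the corresponding section.
\end{proof}

\begin{cor}[Carlson-Th\'evenaz \cite{CT04}]
The group $T(P)$ is free abelian with basis $\Omega k$ and the modules $M_E$, $E\in\cE$.
\end{cor}

\begin{rem}
Our maps and generators are those of \cite{Cos}; only this comparison uses the Dade group. There the surjection is the connecting homomorphism obtained from the map $\Psi$ of \cite{BY}, which sends super class functions to the Dade group. It takes an endo-trivial class $M=\Psi(g)$ to the class of the restriction $f$ of $g$ to non-trivial subgroups. The map $\Psi$ commutes with restriction, kills Borel-Smith functions, and sends the characteristic function of the trivial subgroup to $\Omega k$. On a plane $E$, the function $g$ becomes a Borel-Smith function once $g(1)$ is changed to $t_f(E)$. So $t_M=g(1)-t_f$, and the connecting homomorphism agrees with $\delta$.

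Now let $g$ be $f_E$ extended by $g(1)=0$. Then $\Psi(g)=n_E(\Omega_{P/A_E}-\Omega_{P/1})$ is Alperin's endo-trivial class \cite{Alp}. Its type is $-pn_E\chi_E$, so it equals $M_E$.
\end{rem}

To close, we list what the proof of Theorem \ref{thm:main} takes from the literature, besides standard homological algebra and facts about extraspecial groups. It uses the three theorems and the properties of supports stated in Section \ref{sec:central}, the description of $p$-groups without a normal plane, and the orders of the finite symplectic and orthogonal groups. The only one of these which concerns endo-trivial modules is Dade's theorem for elementary abelian groups.

\end{document}
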